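\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HR}{\mathrm{Homeo}_+(\mathbb{R})}

\begin{document}

\title[Root-closed subgroups and left orderings]{Root-closed subgroups and left orderings of groups of order automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Let $G$ be the automorphism group of a doubly homogeneous chain, such as $\HR$ or $\mathrm{Aut}(\mathbb{Q},<)$. We show that every subgroup of $G$ closed under extraction of roots is a convex $\ell$-subgroup. The relatively convex subgroups of $G$ therefore form a distributive lattice which is not a chain, and this answers in the negative the question of whether such a lattice can be distributive only when it is a chain. We then determine all left orderings of $G$, and find that $G$ acts freely on its space of left orderings. Lastly, we show that every left-orderable group embeds in a simple group with these properties, while the question has a positive answer for groups satisfying a law.
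\end{abstract}

\section{The lattice of relatively convex subgroups}

A left ordering of a group $G$ is a total order $\prec$ that is preserved by left multiplication. It is determined by its positive cone $P=\{g : g\succ 1\}$. The positive cones form a compact subspace $LO(G)$ of $2^G$ \cite{Si}, on which $G$ acts by conjugation. A subgroup is \emph{convex} for $\prec$ if it is an interval, and it is \emph{relatively convex} if it is convex for at least one left ordering. Using right orderings instead gives the same subgroups, which are also called right-relatively convex.

The convex subgroups of a single ordering form a chain. The relatively convex subgroups of a left-orderable group $G$ form a complete lattice $\RC(G)$ under inclusion. In the problem list of Bludov, Glass, Kopytov and Medvedev \cite{BGKM}, Problem 2.23 asks for which groups $\RC(G)$ is a sublattice of the lattice of all subgroups, and Problem 2.24 asks for which groups it is distributive. That it need not be a sublattice was shown recently by van Doorn, Judin, Monticone and Morrison \cite{DJMM}. For distributivity, the following description has been proposed.\footnote{See \cite[Problem 21.148]{Ko}. The number and wording of that problem are quoted from memory; the results below do not depend on them.}

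\begin{question}
\label{q:main}
Let $G$ be left-orderable. Is $\RC(G)$ distributive if and only if it is a chain?
\end{question}

We will answer this by computing $\RC(G)$ for some familiar groups. A \emph{chain} is a totally ordered set, and actions on chains will always preserve the order. A chain $\Omega$ with more than two points is \emph{doubly homogeneous} if its automorphism group $A(\Omega)$ is transitive on pairs $\alpha<\beta$. The main examples are $A(\mathbb{Q})$ and $A(\mathbb{R})=\HR$. The pointwise order $\leq$ makes $A(\Omega)$ a lattice-ordered group, or $\ell$-group. In any $\ell$-group $G$ we write $|g|=g\vee g^{-1}$. A subgroup $C$ is a \emph{convex $\ell$-subgroup} if $g\in C$ and $|f|\leq|g|$ imply $f\in C$, and $\CC(G)$ denotes the lattice of these subgroups.

By a \emph{section} of $A(\Omega)$ we mean an $\ell$-group $K/N$, where $N\lhd K$ are convex $\ell$-subgroups of $A(\Omega)$. Besides $\HR$ itself, its sections include the group of compactly supported homeomorphisms and the group of germs at $+\infty$. A subgroup $H$ is \emph{root-closed} (often called isolated) if $g^n\in H$ with $n\geq1$ implies $g\in H$.

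\begin{theorem}
\label{thm:subgroups}
Let $\Omega$ be a doubly homogeneous chain and $G$ a non-trivial section of $A(\Omega)$. For a subgroup $H$ of $G$ the following are equivalent:
\begin{enumerate}
\item $H$ is root-closed;
\item $H$ is relatively convex;
\item $H$ is a convex $\ell$-subgroup.
\end{enumerate}
The lattice $\RC(G)$ is a distributive sublattice of the lattice of subgroups of $G$, and it is not a chain.
\end{theorem}

This also opens the way to the left orderings themselves. The standard orderings of $\HR$ are the dynamical-lexicographic ones, which compare homeomorphisms along a well-ordered dense set of points; see \cite{DNR}. Muliarchyk \cite{Mu} described the closure of the set of standard orderings and constructed orderings of other kinds. For actions on the line itself, see Militon \cite{Mi} for the compactly supported group and Mann \cite{Ma} for the group of germs. To our knowledge, a description of all left orderings has not been given for any of these groups.

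Let $\Sc$ be a maximal chain in $\CC(G)$. A \emph{jump} of $\Sc$ is a pair $M\subsetneq K$ of its members with no member between them. Each $g\neq1$ lies in $K\setminus M$ for exactly one jump, called the jump of $g$, and the lattice order induces a total order on the coset space $K/M$ (see Section \ref{sec:ell}). Given a function $\varepsilon$ assigning a sign to each jump, let $P(\Sc,\varepsilon)$ be the set of $g\neq1$ whose jump $(M,K)$ satisfies
\[ \varepsilon(M,K)=+ \mbox{ and } gM>M, \qquad\mbox{or}\qquad \varepsilon(M,K)=- \mbox{ and } gM<M. \]

\begin{theorem}
\label{thm:orderings}
Let $G$ be as in Theorem \ref{thm:subgroups}. Then $(\Sc,\varepsilon)\mapsto P(\Sc,\varepsilon)$ is a bijection from the set of signed maximal chains in $\CC(G)$ onto $LO(G)$. The convex subgroups of $P(\Sc,\varepsilon)$ are exactly the members of $\Sc$.
\end{theorem}

\begin{corollary}
\label{cor:free}
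Such a group $G$ acts freely on $LO(G)$, and every left ordering of $G$ is an accumulation point of its conjugates.
\end{corollary}

Finally, we show that counterexamples to Question \ref{q:main} are plentiful, and that they are necessarily large.

\begin{theorem}
\label{thm:embed}
Every non-trivial left-orderable group embeds in an $\ell$-group $G$ of the same cardinality which is simple as a group, and for which the conclusions of Theorems \ref{thm:subgroups} and \ref{thm:orderings} and Corollary \ref{cor:free} hold.
\end{theorem}

\begin{theorem}
\label{thm:law}
Let $G$ be a left-orderable group that satisfies a non-trivial law, or the minimal condition on relatively convex subgroups. Then $\RC(G)$ is distributive if and only if it is a chain.
\end{theorem}

We do not give an intrinsic characterization of the groups in Problems 2.23 and 2.24 of \cite{BGKM}. Theorem \ref{thm:embed} shows that neither class can be characterized among left-orderable groups by forbidden subgroups.

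\section{The case of lattice-ordered groups}
\label{sec:ell}

Groups act on the left, and $[f,h]=fhf^{-1}h^{-1}$. We reserve $\prec$ for left orderings of groups.

In a left-orderable group, the relatively convex subgroups are exactly the stabilizers of points in actions on chains; see \cite{ADS}. In particular they are root-closed. They are closed under intersections, by taking lexicographic products of actions, and under unions of chains, by taking ultraproducts. If $L\in\RC(G)$, then $\RC(L)$ consists of the members of $\RC(G)$ contained in $L$.

We next collect standard facts about an $\ell$-group $G$, all of which may be found in \cite{Da}. Elements $a,b$ are \emph{disjoint} if $|a|\wedge|b|=1$, and disjoint elements commute. The lattice $\CC(G)$ is a complete, distributive sublattice of the lattice of subgroups. Its smallest member containing $g$ is
\[ G(g)=\{f\in G : |f|\leq|g|^n \mbox{ for some } n\geq 1\}, \]
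and we have $G(a)\cap G(b)=G(|a|\wedge|b|)$ and $G(a)\vee G(b)=G(|a|\vee|b|)$. If $K\in\CC(G)$, then $\CC(K)$ consists of the members of $\CC(G)$ contained in $K$.

For $C\in\CC(G)$, put $fC\leq gC$ if $f\leq gc$ for some $c\in C$. This makes $G/C$ a lattice on which $G$ acts, and $G\to G/C$ is a lattice homomorphism. We call $C$ \emph{prime} if $G/C$ is a chain. Equivalently, of any two disjoint elements at least one lies in $C$. If $C$ is prime, the members of $\CC(G)$ containing $C$ are prime and form a chain. Every member of $\CC(G)$ is an intersection of prime subgroups. By a \emph{maximal} member we mean one that is maximal among the proper members, and these are prime.

It follows that $G$ is left-orderable and that $\CC(G)\subset\RC(G)$. We single out the properties that our proofs will use.

\begin{definition}
An $\ell$-group $G$ is \emph{flexible} if it satisfies the following.
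\begin{enumerate}
\item[(A)] Every root-closed subgroup containing an element $g$ contains $G(g)$.
\item[(B)] Every $g\in G$ is a product $f_1f_2$, where each $f_i$ is a commutator of two elements of $G(g)$ and is disjoint from one of its conjugates under $G(g)$.
\item[(C)] If $w\geq1$ and $u,u'\in G(w)$ satisfy $u,u'\geq w$, then there are finitely many pairs $b_r,c_r\in G(w)$ such that $G(w)=\bigvee_r G(b_r)$, and such that $c_r$ and $(u')^{-1}c_ru$ are both disjoint from $b_r$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:sections}
Convex $\ell$-subgroups and $\ell$-homomorphic images of flexible $\ell$-groups are flexible.
\end{lemma}
\begin{proof}
A convex $\ell$-subgroup is root-closed, so (A) passes to it, while (B) and (C) only involve the subgroups $G(g)$.

An $\ell$-epimorphism maps $G(g)$ onto the corresponding subgroup of the image. Preimages of root-closed subgroups are root-closed, which gives (A), and (B) follows by lifting $g$. For (C), lift $w$ to an element $w\geq1$, lift $u,u'$ to elements of $G(w)$, and replace these lifts by their joins with $w$.
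\end{proof}

\begin{proposition}
\label{prop:three}
The conclusions of Theorem \ref{thm:subgroups} hold for every non-trivial flexible $\ell$-group $G$.
\end{proposition}
\begin{proof}
We have seen that (3) implies (2) and that (2) implies (1). Property (A) says that (1) implies (3). Thus $\RC(G)=\CC(G)$, which is a distributive sublattice of the lattice of subgroups. By (B) there are disjoint elements $a,b\neq1$, and then $G(a)$ and $G(b)$ are incomparable.
\end{proof}

\section{Root-closed subgroups}

In this section $\Omega$ is doubly homogeneous and $G=A(\Omega)$. Then $\Omega$ is dense and has no endpoints, and any two intervals $[\alpha,\beta)$ with $\alpha<\beta$ are isomorphic. This lets us build automorphisms interval by interval. Automorphisms of pairwise disjoint convex subsets combine, with the identity elsewhere, to give an element of $G$.

An \emph{orbital} of $g$ is the convex hull of a non-trivial orbit of $\langle g\rangle$. On each orbital, $|g|$ equals $g$ or $g^{-1}$. Elements of $G(g)$ preserve each orbital of $g$ and fix all other points. We begin with an observation of Holland \cite{Ho}.

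\begin{lemma}
\label{lem:comm}
Every $f\in G$ equals $[k,f]$ for some $k$ that preserves each orbital of $f$ and fixes all other points.
\end{lemma}
\begin{proof}
On an orbital containing a point $\alpha<f\alpha$, choose an isomorphism $\phi$ from $[\alpha,f\alpha)$ to $[\alpha,f^2\alpha)$, and let $k=f^{2n}\phi f^{-n}$ on $f^n[\alpha,f\alpha)$. On the other orbitals do the same with $f^{-1}$. Then $kfk^{-1}=f^2$.
\end{proof}

The next lemma is the main step. Roots of powers of $g$ supply elements that are periodic along each orbital. Conjugating these by a twist then yields elements with no periodicity at all. The last step uses infinite repetition on disjoint intervals, as in Anderson \cite{An}, and isolates one interval by a commutator, as in the embedding theorem of B.~H. and H.~Neumann \cite{NN}.

\begin{lemma}
\label{lem:blocks}
Let $g\neq1$. In each orbital $O$ of $g$ choose an interval $J_O=[\beta_O,\gamma_O)$ with $\beta_O<\gamma_O<|g|\beta_O$. Let $B\subset G(g)$ be the group of automorphisms that preserve each interval $g^nJ_O$ and fix all other points. Then every root-closed subgroup containing $g$ contains $B$. Moreover, each element of $B$ is a commutator in $B$, and is disjoint from one of its conjugates under $G(g)$.
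\end{lemma}
\begin{proof}
Choose $\alpha_O$ with $|g|^{-1}\gamma_O<\alpha_O<\beta_O$, and set $D_O=[\alpha_O,|g|\alpha_O)$. Then $J_O\subset D_O$, and $O$ is the disjoint union of the intervals $g^nD_O$, $n\in\Z$. Let $E$ be the group of automorphisms that preserve each $D_O$ and fix all other points, and define $E_J\subset E$ in the same way using the intervals $J_O$. By Lemma \ref{lem:comm}, every element of $E$ is a commutator in $E$, and likewise for $E_J$.

For a sequence $(e_n)_{n\in\Z}$ in $E$, write $\langle e_n\rangle$ for the automorphism that acts on each $g^nD_O$ as $g^ne_ng^{-n}$ and fixes all other points. These elements lie in $G(g)$, they multiply coordinatewise, and
\[ g\langle e_n\rangle g^{-1}=\langle e_{n-1}\rangle. \]
The group $B$ consists of the sequences with entries in $E_J$, so its elements are commutators in $B$. Write $\bar e$ for the constant sequence with value $e$. Let $H$ be any root-closed subgroup containing $g$.

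First, we show that $\bar e\in H$ for all $e\in E$. Write $(e_0,e_1,e_2)$ for the sequence of period three with these entries, and put $k=(e,1,1)$. Since $k$ commutes with $g^3$, the element $r=kgk^{-1}$ satisfies $r^3=g^3$, and so lies in $H$. Therefore $H$ contains
\[ rg^{-1}=(e,e^{-1},1) \qquad\mbox{and}\qquad r^{-1}g=(e,1,e^{-1}) \]
for every $e\in E$. It then contains
\[ [(e,e^{-1},1),(e',1,(e')^{-1})]=([e,e'],1,1) \]
for all $e,e'\in E$, and hence it contains $(e,1,1)$ for all $e\in E$. The product of this element with its conjugates by $g$ and $g^2$ is $\bar e$.

Second, we show that
\begin{equation}
\label{eq:twist}
\langle h^neh^{-n}\rangle\in H \qquad\mbox{for all } e,h\in E.
\end{equation}
Put $z=\langle h^n\rangle$. Then $zgz^{-1}=\bar hg$, which lies in $H$ by the first step. So $z^{-1}Hz$ is a root-closed subgroup containing $g$, and the first step applies to it as well. Thus $z\bar ez^{-1}\in H$, which is (\ref{eq:twist}).

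Third, in each $D_O$ choose a strictly increasing sequence $(\delta_i)_{i\in\Z}$ with $\delta_0=\beta_O$ and $\delta_1=\gamma_O$, and put $J_O^i=[\delta_{2i},\delta_{2i+1})$. Working in the convex hull of each of these sequences, we can build $h,h'\in E$ as follows. The element $h$ sends each $J^i_O$ with $i$ even to the next interval of that kind. The element $h'$ sends each $J^i_O$ with $i$ odd or zero to the next interval of that kind. The intervals $h^iJ_O$ ($i\in\Z$) and $(h')^jJ_O$ ($j\neq0$) are then pairwise disjoint. In particular, every element of $B$ is disjoint from its conjugate by $\bar h$.

Let $(a_n)$ and $(a'_n)$ be any sequences in $E_J$. Define $e\in E$ to act as $h^{-m}a_mh^m$ on $h^{-m}J_O$, for all $m$ and $O$, and to fix all other points. Then $h^neh^{-n}$ agrees with $a_n$ on each $J_O$, and is supported on the intervals $h^iJ_O$. Define $e'$ in the same way from $h'$ and $(a'_n)$. The two families of intervals have only the $J_O$ in common, so
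\[ [h^neh^{-n},(h')^ne'(h')^{-n}]=[a_n,a'_n]. \]
By (\ref{eq:twist}) we get $\langle[a_n,a'_n]\rangle\in H$. Every element of $B$ has this form.
\end{proof}

\begin{proposition}
\label{prop:flexible}
The $\ell$-group $A(\Omega)$ is flexible.
\end{proposition}
\begin{proof}
For (A) and (B) we may assume $g\neq1$. Let $|f|\leq|g|^m$. In each orbital of $g$ choose a point $\alpha$ and put $\alpha_i=|g|^{mi}\alpha$, so that $\alpha_{i-1}\leq f\alpha_i\leq\alpha_{i+1}$. For all $j\in\Z$, let $f_1$ agree with $f$ on $[\alpha_{6j},\alpha_{6j+1})$, and let it map
\[ [\alpha_{6j-2},\alpha_{6j})\to[\alpha_{6j-2},f\alpha_{6j}), \qquad [\alpha_{6j+1},\alpha_{6j+3})\to[f\alpha_{6j+1},\alpha_{6j+3}) \]
isomorphically. Let it fix all other points. Then $f_2=f_1^{-1}f$ is the identity on each $[\alpha_{6j},\alpha_{6j+1})$. So $f_1$ and $f_2$ lie in the groups $B$ of Lemma \ref{lem:blocks} for the element $g^{6m}$, with the intervals $[\alpha_{-2},\alpha_3)$ and $[\alpha_1,\alpha_6)$ respectively. A root-closed subgroup containing $g$ therefore contains $f=f_1f_2$, which proves (A). Taking $f=g$ proves (B).

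For (C), let $1<w\leq u,u'\leq w^n$, and set $s=4n+4$. In each orbital of $w$ choose a strictly increasing sequence $(\beta_i)_{i\in\Z}$ with $w\beta_i=\beta_{i+4}$, and put $I_i=[\beta_i,\beta_{i+3})$. For each residue $r$ modulo $s$, choose $b_r\geq1$ that preserves the intervals $I_i$ with $i\equiv r$, fixes all other points, and sends $\beta_{i+1}$ to $\beta_{i+2}$ for each such $i$. Then $b_r\in G(w)$. The join $b$ of the $b_r$ satisfies $b\beta_j\geq\beta_{j+1}$ for all $j$. Hence $w\leq b^5$, and $G(w)=\bigvee_rG(b_r)$.

Next, note that
\[ \beta_{i+3}<u\beta_i<u\beta_{i+3}<\beta_{i+s}, \]
and that the same holds for $u'$. So there is $c_r\in G(w)$ that, for each $i\equiv r$, preserves $[\beta_i,\beta_{i+s})$, is the identity on $I_i$, and agrees with $u'u^{-1}$ on $uI_i$. Both $c_r$ and $(u')^{-1}c_ru$ are the identity on these intervals $I_i$, so both are disjoint from $b_r$.
\end{proof}

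\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
Combine Proposition \ref{prop:flexible}, Lemma \ref{lem:sections} and Proposition \ref{prop:three}.
\end{proof}

\section{Left orderings}

We prove Theorem \ref{thm:orderings} and Corollary \ref{cor:free} for an arbitrary non-trivial flexible $\ell$-group $G$. We already know that the convex subgroups of a left ordering lie in $\CC(G)$. The difficulty is to show that there are enough of them. Throughout, $K$ denotes a convex $\ell$-subgroup of $G$, so that $K$ is flexible too.

\subsection{Prime subgroups}

\begin{lemma}
\label{lem:trans}
Let $N$ be a prime subgroup of $K$, contained in a maximal member $M$ of $\CC(K)$. Then $K$ is transitive on the pairs $x<y$ in $K/N$ that have distinct images in $K/M$.
\end{lemma}
\begin{proof}
Each such pair is a translate of a pair $(N,uN)$ with $u\geq1$ and $u\notin M$. Given two such elements $u,u'$, we must find $c\in N$ with $cuN=u'N$.

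As $K/M$ is a chain, $w=u\wedge u'$ lies outside $M$. The members of $\CC(K)$ containing $N$ form a chain, so $N\vee G(w)=K$. Hence $u,u'\in G(m\vee w)$ for some $m\geq1$ in $N$. Replacing $u,u',w$ by their joins with $m$ does not change their cosets modulo $N$, and puts us in the situation of (C). Since $w\notin N$, some $b_r$ lies outside $N$. As $N$ is prime, it contains both $c_r$ and $(u')^{-1}c_ru$, and we take $c=c_r$.
\end{proof}

\begin{corollary}
\label{cor:prime}
Let $N$ and $M$ be as in Lemma \ref{lem:trans}.
\begin{enumerate}
\item For any $K$-invariant total order on $K/N$, the fibres of $K/N\to K/M$ are convex, and the induced order on $K/M$ is the natural one or its reverse.
\item The subgroup $M$ is its own normalizer in $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:trans}, an invariant order either agrees with the natural order on all pairs lying in distinct fibres, or disagrees with it on all of them. The fibres are convex for the natural order, so (1) follows.

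Suppose that $k\in K\setminus M$ normalizes $M$. Inverting $k$ if necessary, we have $M<kM<k^2M$. Then $M$ fixes the coset $kM$. But by Lemma \ref{lem:trans} with $N=M$, some element of $M$ sends $kM$ to $k^2M$, a contradiction.
\end{proof}

\subsection{Arbitrary orderings}

Suppose that $K$ acts on a chain $X$. For $x\in X$ and $g\in K$, let $J_x(g)$ be the convex hull of $\langle g\rangle x$. For fixed $g$, these sets partition $X$. If $f$ commutes with $g$, then $fJ_x(g)=J_{fx}(g)$. In that case $f$ preserves $J_x(g)$ exactly when $fx\in J_x(g)$.

\begin{lemma}
\label{lem:orbitals}
Let $x\in X$, and let $a,b\in K$ be disjoint.
\begin{enumerate}
\item For every $g\in K$, the group $G(g)$ preserves $J_x(g)$.
\item If $b$ does not preserve $J_x(a)$, then $G(a)$ preserves $J_x(b)$.
\item If $a$ and $b$ both move $x$, then $ax\notin J_x(b)$ or $bx\notin J_x(a)$.
\item If $f\in K$ is disjoint from one of its conjugates in $K$, then $J_x(f)$ is bounded above in $X$.
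\end{enumerate}
\end{lemma}
\begin{proof}
A non-empty convex set is determined by two initial segments of $X$, and the initial segments form a chain on which $K$ acts. So the stabilizer of a convex set is root-closed, and by (A) it belongs to $\CC(K)$. This gives (1).

In (2), the set $J_x(a)$ lies between $b^{-1}x$ and $bx$. Hence $ax\in J_x(b)$, so that $a$, and with it $G(a)$, preserves $J_x(b)$.

If (3) fails, then $J_x(a)=J_x(b)$. Call this set $J$, and invert $b$ if necessary so that $bx>x$. The group $G(a)$ preserves $J$ and commutes with $b$, and we use the usual bound on commutators in this situation. For $f\in G(a)$, some $fb^j$ sends $x$ into $[x,bx)$, and then $b^{-2}y\leq fb^jy\leq b^2y$ for all $y\in J$. Multiplying two elements of $G(a)$ by powers of $b$ does not change their commutator. So every commutator in $G(a)$ sends each $y\in J$ into $[b^{-8}y,b^8y]$. Applying (B) to $a^n$ gives $a^nx\leq b^{16}x$ for all $n\in\Z$. This is impossible, since $b^{17}x\in J_x(a)$.

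For (4), let $f$ be disjoint from $f'=hfh^{-1}$, and suppose that $J=J_x(f)$ has no upper bound. Any two convex sets without upper bounds meet. So there is $y\in J\cap hJ$, and we have $J=J_y(f)$ and $hJ=J_y(f')$. For the same reason $f'J$ meets $J$, and $fhJ$ meets $hJ$. Thus $f'y\in J_y(f)$ and $fy\in J_y(f')$, contradicting (3).
\end{proof}

\begin{lemma}
\label{lem:primestab}
Let $K=G(k)$ act on a chain $X$ in which every non-empty subset that is bounded above has a supremum. Then the stabilizer of some point of $X$ is a prime subgroup of $K$, or is $K$ itself.
\end{lemma}
\begin{proof}
Write $k=f_1f_2$ as in (B), so that $K=G(f_1)\vee G(f_2)$. Fix $x\in X$. By Lemma \ref{lem:orbitals}(4), the set $J_x(f_1)\cup J_x(f_2)$ has an upper bound $y$. By Zorn's lemma, there is a subgroup $V$ of $K$ that is maximal subject to $Vx$ being bounded above by $y$. Let $x'=\sup Vx$. The stabilizer of $x'$ contains $V$ and satisfies the same bound, so it equals $V$. In particular $V\in\CC(K)$.

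Suppose that $V$ is not prime, so that there are $a,b\notin V$ with $a\wedge b=1$. By distributivity, one of $a\wedge|f_1|$ and $a\wedge|f_2|$ lies outside $V$, and likewise for $b$. So we may assume that each of $a$ and $b$ lies in $G(f_1)\cup G(f_2)$. Write $J(g)$ for $J_{x'}(g)$. By Lemma \ref{lem:orbitals}(3) and symmetry, we may also assume that $b$ does not preserve $J(a)$. Put $V'=V\vee G(a)$. We claim that
\begin{equation}
\label{eq:trap}
V'x'\subset J(b).
\end{equation}

Every element of $V'$ lies in $G(v)$ for some $v\geq1$ in $V'$, and $G(v)x'\subset J(v)$. Since powers of $v$ are again such elements, it is enough to show that $vx'$ and $v^{-1}x'$ lie in $J(b)$ whenever $1\leq v\in V'$. Put $u=v\wedge b$. By distributivity $V'\cap G(b)=V\cap G(b)$, so $u$ fixes $x'$. Let
\[ e=vu^{-1}\in V', \qquad d=bu^{-1}\in G(b). \]
These elements are disjoint, and $ex'=vx'$ and $dx'=bx'$. In particular $d$ does not preserve $J(a)$. As $d$ is disjoint from $a$, Lemma \ref{lem:orbitals}(2) shows that $G(a)$ preserves $J(d)$. Now
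\[ G(e)=(G(e)\cap V)\vee(G(e)\cap G(a)). \]
The first factor commutes with $d$ and fixes $x'$, so it also preserves $J(d)$. Therefore $e$ preserves $J(d)$, and $vx'=ex'\in J(d)\subset J(b)$.

For the inverse, take instead the disjoint elements $e=u^{-1}v$ and $d=u^{-1}b$. Then $d^{-1}x'=b^{-1}x'\notin J(a)$, and the same argument gives $v^{-1}x'=e^{-1}x'\in J(b)$. This proves (\ref{eq:trap}).

Let $Y$ be the convex hull of $V'x'$. It is $V'$-invariant and contained in $J(b)$. Since $a$ moves $x'$, the set $Y$ contains a point below $x'=\sup Vx$. Hence it contains a point of $Vx$, and so it contains $V'x$. Choosing $j$ with $b\in G(f_j)$, we find that
\[ V'x\subset J(b)=J_x(b)\subset J_x(f_j). \]
Thus $V'x$ is bounded above by $y$, contradicting the maximality of $V$.
\end{proof}

\begin{proposition}
\label{prop:top}
Let $K=G(k)$ with $k\neq1$, and let $\prec$ be a left ordering of $K$. Then some maximal member of $\CC(K)$ is convex for $\prec$.
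\end{proposition}
\begin{proof}
Let $X$ be the chain of non-empty proper initial segments of $(K,\prec)$. The group $K$ acts on $X$ with no global fixed point, so every orbit is unbounded in both directions. By Lemma \ref{lem:primestab}, some $x'\in X$ has a proper prime stabilizer $V$. Since $K=G(k)$, the subgroup $V$ lies in a maximal member $M_0$ of $\CC(K)$. By Corollary \ref{cor:prime}(1), the blocks $gM_0x'$ are convex in $Kx'$, and they are ordered as in $K/M_0$ or in the reverse way.

Let $x_0=\{g:g\preceq1\}\in X$, and let $L\subset K/M_0$ be the set of blocks all of whose points are at most $x_0$. There is no least block and $Kx'$ is unbounded in both directions, so $L$ is non-empty and proper. Its stabilizer $N$ is therefore a proper subgroup of $K$. As $g\preceq h$ implies $gL\subset hL$, the subgroup $N$ is convex for $\prec$, and so $N\in\CC(K)$.

We check that $N$ is prime. Either $L$ or its complement is an initial segment $L'$ for the natural order of $K/M_0$. If $a\wedge b=1$ and $a,b\notin N$, then $aL'$ and $bL'$ both strictly contain $L'$. Being nested, they share a coset $gM_0\notin L'$, which is moved by both $a$ and $b$. Then $g^{-1}ag$ and $g^{-1}bg$ are disjoint elements outside the prime subgroup $M_0$, which is impossible.

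Now $\prec$ induces an invariant order on $K/N$. Let $M$ be a maximal member of $\CC(K)$ containing $N$. By Corollary \ref{cor:prime}(1), the set $M/N$ is convex in $K/N$, so $M$ is convex for $\prec$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orderings}]
Let $\Sc$ be a maximal chain in $\CC(G)$. It is closed under unions and intersections, so each $g\neq1$ has a jump $(M,K)$. Here $M$ is maximal in $\CC(K)$, hence prime in $K$, so $P(\Sc,\varepsilon)$ is defined. It is the positive cone obtained lexicographically from the invariant orders on the sets $K/M$, and every member of $\Sc$ is convex for it. Its convex subgroups form a chain in $\CC(G)$ containing $\Sc$, so they are exactly the members of $\Sc$. Thus the cone determines $\Sc$, and it then determines $\varepsilon$.

Conversely, let $\prec$ be a left ordering of $G$, and fix $g\neq1$. We will find convex subgroups $M\subset K$ such that $g\in K\setminus M$ and $M$ is maximal in $\CC(K)$. For each $k\geq|g|$, let $M_k$ be the subgroup of $G(k)$ given by Proposition \ref{prop:top}. It contains every proper convex subgroup of $(G(k),\prec)$. Let
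\[ \KK=\{k\geq|g| : g\notin M_k\}, \]
and note that $|g|\in\KK$. If $|g|\leq k\leq k'$, then $M_{k'}\cap G(k)$ is convex in $G(k)$, and we obtain the following.
\begin{enumerate}
\item[(a)] If $k'\in\KK$, then $k\in\KK$ and $M_k=M_{k'}\cap G(k)$. Indeed, this intersection omits $g$, and by distributivity it is maximal in $\CC(G(k))$.
\item[(b)] If $k\in\KK$ and $k'\notin\KK$, then $G(k)\subset M_{k'}$. Indeed, the intersection contains $g$, so it is not contained in $M_k$.
\end{enumerate}
Since $k'\notin M_{k'}$, it follows from (b) that $\KK$ is closed under finite joins. So
\[ K=\bigcup_{k\in\KK}G(k) \qquad\mbox{and}\qquad M=\bigcup_{k\in\KK}M_k \]
are convex $\ell$-subgroups. By (a) we have $M\cap G(k)=M_k$ for all $k\in\KK$. Hence $g\in K\setminus M$, and $M$ is both convex in $(K,\prec)$ and maximal in $\CC(K)$.

To see that $K$ is convex, let $1\prec h\prec f$ with $f\in G(k)$ and $k\in\KK$, and put $k'=k\vee|h|$. If $k'\notin\KK$, then $M_{k'}$ contains $k$ and $f$ by (b). It contains $h$ by convexity, and so it contains $k'$, a contradiction. Thus $k'\in\KK$ and $h\in K$.

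The chain $\Sc$ of all convex subgroups for $\prec$ is closed under unions and intersections. We have just shown that no member of $\CC(G)$ lies strictly inside one of its jumps. So $\Sc$ is a maximal chain in $\CC(G)$. By Corollary \ref{cor:prime}(1), the order induced by $\prec$ on each $K/M$ is the natural one or its reverse. Recording which of the two occurs gives a function $\varepsilon$ such that $P(\Sc,\varepsilon)$ is the positive cone of $\prec$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Suppose that $gPg^{-1}=P$ with $g\neq1$. Conjugation by $g$ permutes the convex subgroups of $P$ and fixes $g$, so it preserves the jump $(M,K)$ of $g$. Then $g\in K\setminus M$ normalizes $M$, contradicting Corollary \ref{cor:prime}(2).

For the second statement we conjugate by a small positive element, as in Clay \cite[Section 3]{Cl}. Given $g_1,\dots,g_m\in P$, let $h$ be the least of them. Then $h^{-1}g_i\succeq1$, and so $h^{-1}g_ih\succ1$. Thus $hPh^{-1}$ contains every $g_i$, and it differs from $P$ because the action is free.
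\end{proof}

\section{Distributive lattices}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Let $(H,\prec)$ be a non-trivial left-ordered group. Order the field $F=\mathbb{Q}(t_h:h\in H)$ lexicographically, so that $t_h$ is positive and infinitely large over the field generated by the $t_{h'}$ with $h'\prec h$. Then $H$ acts faithfully on the chain $F$ by permuting the variables. Affine maps show that $F$ is doubly homogeneous, and $x\mapsto x/(1+|x|)$ identifies $F$ with the interval $(-1,1)$. So $H$ embeds in the convex $\ell$-subgroup $B(F)$ of automorphisms of $F$ with bounded support. This $\ell$-group is flexible, and by a theorem of Higman \cite{Hi} it is simple as a group.

Each instance of (B) or (C) is witnessed by finitely many elements of $B(F)$. The same holds for (A), since any $f\in G(g)$ is obtained from $g$ by finitely many products, inversions and extractions of roots. It also holds for the statement that $f$ is a product of conjugates of $g^{\pm1}$, where $g\neq1$. Starting from $H$, we alternately adjoin such witnesses and close under the group and lattice operations. After countably many steps we obtain a simple, flexible $\ell$-subgroup of cardinality $|H|$. Proposition \ref{prop:three} and the results of Section 4 apply to it.
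\end{proof}

In particular, there is a countable simple group $G$ for which $\RC(G)$ is distributive but is not a chain. For Theorem \ref{thm:law} we need the following result.

\begin{theorem}[Ab\'ert \cite{Ab}]
\label{thm:abert}
Let a group act on a non-empty set $\Xi$. Suppose that for every finite $Y\subset\Xi$, the pointwise stabilizer of $Y$ fixes no point outside $Y$. Then the group satisfies no non-trivial law.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Chains are distributive. So suppose that $\RC(G)$ is distributive and has incomparable members $A$ and $B$. Choose $f\in A\setminus B$ and $g\in B\setminus A$, and let $L$ be the smallest member of $\RC(G)$ containing $f$ and $g$. By Zorn's lemma, $\RC(L)$ has maximal members $M_1\supset L\cap A$ and $M_2\supset L\cap B$, with $g\notin M_1$ and $f\notin M_2$.

Suppose first that $M_1$ and $M_2$ are both normal in $L$. Then $L/M_i$ is left-orderable and has no proper non-trivial relatively convex subgroup. In a left ordering of it, no non-trivial element stabilizes a non-empty proper initial segment. The ordering is thus Archimedean, and $L/M_i$ is abelian by a theorem of Conrad \cite{Co}. Hence $L/(M_1\cap M_2)$ is torsion-free abelian, and the images of $f$ and $g$ in it are independent. Let $A_f$, $A_g$ and $A_{fg}$ be the preimages in $L$ of the smallest root-closed subgroups of this quotient containing the images of $f$, $g$ and $fg$. They are relatively convex, and any two of them meet in $M_1\cap M_2$. But $A_{fg}\subset A_f\vee A_g$, which contradicts distributivity.

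So some maximal member of $\RC(L)$ is not normal. Let $\Xi$ be its conjugacy class. We claim that if $M,M'\in\Xi$ are distinct, then no $k\in M\setminus M'$ normalizes $M'$. Give $L/M'$ an invariant order, let $x$ be the trivial coset, and let $y$ be a coset fixed by $M$. Reversing the order if necessary, we have $x<y$. If $k$ normalizes $M'$, then $M'$ fixes every $k^nx$. The initial segment generated by these points omits $y$, and is preserved by $k$ and by $M'$. Its stabilizer is a proper member of $\RC(L)$ strictly containing $M'$, a contradiction. This proves the claim.

Now let $Y\subset\Xi$ be finite and non-empty, and let $M'\in\Xi\setminus Y$. Distributivity gives
\[ M'\vee\bigcap_{M\in Y}M=\bigcap_{M\in Y}(M'\vee M)=L, \]
so some $k\in\bigcap_{M\in Y}M$ lies outside $M'$. It normalizes every member of $Y$, and by the claim it does not normalize $M'$. As $L$ itself normalizes no member of $\Xi$, Theorem \ref{thm:abert} shows that $L$ satisfies no law.

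Moreover, $M'$ is root-closed, so the claim applies to every non-zero power of $k$, and $\Xi$ is infinite. Intersecting more and more members of $\Xi$ gives a strictly descending sequence in $\RC(G)$. Thus both hypotheses of the theorem fail.
\end{proof}

Our construction gives no control over the number of generators, and we leave the following open.

\begin{question}
Is there a finitely generated left-orderable group $G$ for which $\RC(G)$ is distributive but is not a chain?
\end{question}

\section{The homeomorphisms of the line}

We close by reading off some consequences for $G=\HR$. The first is that pointwise comparison of homeomorphisms, up to powers, is visible in every action of the abstract group on a chain.

\begin{corollary}
For $f,g\in\HR$ the following are equivalent:
\begin{enumerate}
\item $|f|\leq|g|^n$ pointwise, for some $n\geq1$;
\item in every action of $\HR$ on a chain, $f$ fixes each point that $g$ fixes;
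\item in every left ordering of $\HR$, the element $f$ lies in the convex hull of $\langle g\rangle$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:subgroups}, (1) implies (2), and by Lemma \ref{lem:orbitals}(1), it implies (3). If (1) fails, then $f$ lies outside the relatively convex subgroup $G(g)$, so (2) and (3) both fail.
\end{proof}

In Theorem \ref{thm:orderings}, the orderings that extend the pointwise order are exactly those in which every sign is $+$. Other choices of sign can give orderings far from the standard ones. For example, let
\[ t(x)=x+1, \qquad s(x)=x+1+\max(x,0). \]
Both maps move every point to the right, so they have the same sign in every dynamical-lexicographic ordering. However $s\notin G(t)$, so $s$ and $t$ have different jumps in any maximal chain passing through $G(t)$. Giving these jumps opposite signs produces left orderings with $t\prec1\prec s$. They lie outside the closure of the dynamical-lexicographic orderings; compare the examples in \cite{Mu}.

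\end{document}
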